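\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\title{The Cuntz semigroup of the C*-algebra of a finite graph via ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\newtheorem{IntroCorollary}[IntroTheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lsc}{Lsc}
\DeclareMathOperator{\Span}{span}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Nbar}{\overline{\mathbb{N}}}

\begin{document}

\begin{abstract}
We give a short proof of Chan's computation of the Cuntz semigroup of the C*-algebra of a finite graph. The isomorphism sends a positive element to its ranks in a family of representations. Its bijectivity comes from a single absorption property, which we prove by applying a M\"obius transformation to the isometry of a cycle. The argument applies directly to every finite graph. It uses no graph moves, purely large extensions, cancellation theorems or induction over ideals.

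\medskip
\noindent\textbf{Keywords.} Cuntz semigroup, Graph C*-algebra
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper gives a short route to the Cuntz semigroup of the C*-algebra of a graph with finitely many vertices and edges. The Cuntz semigroup, which goes back to \cite{Cun78}, compares positive elements in the way that the Murray--von Neumann semigroup compares projections. For row-finite graphs, the latter semigroup was determined by Ara, Moreno and Pardo in \cite[Theorem 7.1]{AMP07}. For finite graphs, the former was recently determined by Chan in \cite{Cha26}. One of Chan's motivations was the conjecture that graph C*-algebras have nuclear dimension at most one. The upper bound two has since been obtained in \cite{EFS26}.

Up to stable isomorphism, the C*-algebra of a finite graph is an iterated extension of copies of $\mathbb{C}$, copies of $C(\T)$ and simple purely infinite algebras. The Cuntz semigroups of these pieces are well known, and the problem is to understand how they interact.

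\subsection*{Description of the main theorem}

The essential phenomenon already occurs for the following graph, whose C*-algebra is the Toeplitz algebra:
\begin{equation*}
\begin{tikzpicture}[baseline=(current bounding box.center)]
\node (1) at (0, 0) {$u$};
\node (2) at (3, 0) {$v$};
\draw[->] (1) to (2);
\draw[->] (2) to [out = 45, in = 135, looseness = 10] (2);
\end{tikzpicture}
\end{equation*}
A positive element $b$ has a rank as an operator on $\ell^2$, and its symbol has a rank at each point of $\T$. To see that these ranks determine its Cuntz class $[b]$, one has to show that $[b] + [q] = [b]$ whenever $b$ has non-zero symbol and $q$ is a projection of rank one. When $b = 1$, this is witnessed by the shift $S$. In general, the symbol of $b$ may be supported on a tiny arc, say around $1 \in \T$. We then replace $S$ by
\begin{equation*}
W = (\lambda - S)(1 - \lambda S)^{-1},
\end{equation*}
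with $\lambda < 1$ close to $1$. This is still an isometry with a one-dimensional cokernel, but its symbol is almost $1$ away from the arc. We will show that such an isometry is all that $b$ needs in order to absorb $q$.

Now let $E$ be any finite graph. For vertices $u$ and $v$, write $u \geq v$ if there is a path from $u$ to $v$, and write $u > v$ if in addition $v \not\geq u$. Let $V$ consist of the sources of $E$ and one vertex from each strongly connected component that contains a cycle. Then $\geq$ is a partial order on $V$. Attach to each $v \in V$ a type $c(v)$, a space $X_v$ and a monoid $M_v$ of functions from $X_v$ to $\Nbar = \{0, 1, \dots, \infty\}$ as follows, where $\Lsc$ denotes the lower semicontinuous functions:
\begin{equation*}
\begin{array}{l|ccc}
 & c(v) & X_v & M_v \\ \hline
\rule{0pt}{2.6ex}\text{$v$ is a source} & 0 & \text{a point} & \Nbar \\
\text{$v$ supports exactly one cycle} & 1 & \T & \Lsc(\T, \Nbar) \\
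\text{$v$ supports more than one cycle} & \infty & \text{a point} & \{0, \infty\}
\end{array}
\end{equation*}
Following \cite[Section 4.2]{Cha26}, we set
\begin{equation*}
\Cu_E = \Big\{ f \in {\prod}_{v \in V} M_v \; \Big\vert \; \text{if $u > v$ and $f_v \neq 0$, then $f_u$ is identically $\infty$} \Big\},
\end{equation*}
with pointwise addition and order.

\begin{IntroTheorem}[Chan] \label{thm:main}
Let $E$ be a finite graph. There are representations $\pi_{v, \xi}$ of $C^*(E) \otimes K$, indexed by $v \in V$ and $\xi \in X_v$, such that
\begin{equation*}
\rho \colon \Cu(C^*(E)) \to \Cu_E, \qquad \rho([a])_v(\xi) = \rank \pi_{v, \xi}(a),
\end{equation*}
is an isomorphism of Cu-semigroups.
\end{IntroTheorem}

Chan formulates the theorem using an explicit map $\Delta_E \colon \Cu_E \to \Cu(C^*(E))$. That map is defined under \textbf{standing assumptions}, arranged by graph moves, which say that each vertex is a source or supports a cycle, and that a vertex supporting only one cycle supports a loop. We check in Section \ref{subsec:inverse} that $\Delta_E = \rho^{-1}$ for such graphs, so the main theorem of \cite{Cha26} is recovered exactly.

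The proof in \cite{Cha26} obtains absorption from the theory of purely large extensions \cite{EK01, KN06}, which it reaches through nuclear dimension and the corona factorisation property. A circle quotient also requires a reduction to quantum double suspensions and an induction on matrix size. The map $\Delta_E$ is then built from the ideals described in \cite{HS04} and shown to be a Cu-morphism. Its bijectivity is proved by a second induction, with the help of a cancellation theorem.

Here, absorption is proved by a direct calculation. Working with $\rho$ instead of its inverse removes most of the remaining work, because ranks are automatically additive and monotone. The outside results that we need are listed in Section \ref{sec:prelims}, and all of them are also used in \cite{Cha26}.

Several ideas are borrowed. The semigroup $\Cu_E$, the absorption property and its use together with \cite{CRS10} to lift comparisons from a quotient come from \cite{Cha26}. So does the use of compression by powers of a cycle in this problem; see \cite[Section 5.3]{Cha26}, and \cite{BH82} for the same device in the theory of Toeplitz operators. Lemma \ref{lem:transfer} adapts Jacobson's trick of passing between $1 - xy$ and $1 - yx$. It extends \cite[Lemma 3.17 (ii)]{KR00} and is close in spirit to the use of scaling elements in \cite{BC82} and \cite{BC09}. M\"obius transforms of isometries are classical; see \cite[Chapter I]{SNF70}.

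\subsection*{Consequences}

Our form of the isomorphism gives a comparison criterion that does not mention the structure of the graph.

\begin{IntroCorollary} \label{cor:rank}
Let $E$ be a finite graph and $a, b \in (C^*(E) \otimes K)_+$. Then $a \precsim b$ if and only if $\rank \pi(a) \leq \rank \pi(b)$ for every irreducible representation $\pi$ of $C^*(E) \otimes K$.
\end{IntroCorollary}

Chan's stack decomposition, an intermediate step in \cite{Cha26}, is now a corollary.

\begin{IntroCorollary}[Chan] \label{cor:stack}
Let $E$ be a finite graph with a vertex $v$ that supports a cycle and can be reached from every vertex. Let $G = \{ w \in E^0 \mid v \not\geq w \}$. Then
\begin{equation*}
\Cu(C^*(E)) \cong \Cu(C^*(G)) \sqcup \big( \Cu(C^*(E \setminus G)) \setminus \{0\} \big),
\end{equation*}
where each part keeps its addition and order, and $x + y = y$ whenever $x$ is in the first part and $y$ is in the second.
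\end{IntroCorollary}

\subsection*{Structure of the paper}

Section \ref{sec:prelims} fixes notation and states the results we quote. Section \ref{sec:isometries} contains two lemmas on isometries. We define $\rho$ in Section \ref{sec:rank} and prove the absorption property in Section \ref{sec:absorption}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and its corollaries in Section \ref{sec:consequences}.

\section{Preliminaries} \label{sec:prelims}

This section records three facts about Cuntz semigroups and two about graph C*-algebras. Ideals are closed and two-sided, and $K$ is the algebra of compact operators on $\ell^2$.

\subsection{Cuntz semigroups}

For positive elements $a, b$ of a C*-algebra $B$, write $a \precsim b$ if $a$ is a limit of elements $x b x^*$ with $x \in B$. This holds if $a$ is at most a scalar multiple of $b$, or if $a = x b x^*$ with $x$ in the unitisation $\tilde{B}$. The \textbf{Cuntz semigroup} $\Cu(B)$ is the ordered monoid of classes $[a]$ of positive elements of $B \otimes K$ under mutual subequivalence. Its addition satisfies $[a] + [b] = [a + b]$ when $ab = 0$. It is a Cu-semigroup by \cite{CEI08}. In particular, increasing sequences have suprema and addition preserves them. We identify $\Cu(B \otimes K)$ with $\Cu(B)$.

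We say that $x \in \Cu(B)$ \textbf{absorbs} $y$ if $x + y = x$. The classes absorbed by $x$ are closed under addition, under passing to smaller classes, and under $y \mapsto \infty \cdot y = \sup_n ny$.

The rank of an operator, taken in $\Nbar$, is lower semicontinuous in norm. So each representation $\pi$ of $B$ gives an additive, order-preserving map $[a] \mapsto \rank (\pi \otimes \mathrm{id}_K)(a)$ from $\Cu(B)$ to $\Nbar$.

We use the following facts, in which $B$ is separable and $p \in B$ is a projection.

\begin{enumerate}
\item[(C1)] If $p$ is full, then the inclusion $pBp \subseteq B$ induces an isomorphism $\Cu(pBp) \cong \Cu(B)$. This is a standard consequence of Brown's stabilisation theorem \cite{Bro77}.
\item[(C2)] Let $I$ be the ideal generated by $p$. If $a, b \in B_+$ and $a + I \precsim b + I$ in $B/I$, then $[a] \leq [b] + \infty \cdot [p]$. This follows from \cite[Theorem 4.1]{CRS10}, since $\infty \cdot [p]$ is the largest element of $\Cu(I)$.
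\item[(C3)] Pointwise rank identifies $\Cu(\mathbb{C})$ with $\Nbar$, and $\Cu(C(\T))$ with $\Lsc(\T, \Nbar)$ \cite[Theorem 1.1]{Rob13}. If $D$ is unital, simple and purely infinite, then for each non-zero $d \in D_+$ there is $x \in D$ with $x d x^* = 1$, and $\Cu(D) = \{0, \infty\}$; see \cite[Section 4.1]{Ror02}.
\end{enumerate}

\subsection{Graph C*-algebras}

Throughout, $E = (E^0, E^1, r, s)$ is a finite graph, and our conventions are those of \cite{Rae05}. A \textbf{source} is a vertex that receives no edges. The algebra $C^*(E)$ is universal for mutually orthogonal projections $p_v$ and partial isometries $s_e$ such that
\begin{equation} \label{eq:CK}
s_e^* s_e = p_{s(e)}, \qquad p_v = {\sum}_{r(e) = v} s_e s_e^* \quad \text{if $v$ is not a source.}
\end{equation}
Paths are composed from right to left, so that $s_{\alpha\beta} = s_\alpha s_\beta$, and vertices count as paths of length zero. The elements $s_\alpha s_\beta^*$ with $s(\alpha) = s(\beta)$ span a dense subspace of $C^*(E)$, and
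\begin{equation} \label{eq:orth}
s_\alpha^* s_\beta = 0 \quad \text{unless $\alpha = \beta\gamma$ or $\beta = \alpha\gamma$ for some path $\gamma$.}
\end{equation}
If $\alpha$ is a path from $u$ to $v$, then $[p_u] = [s_\alpha s_\alpha^*] \leq [p_v]$. A \textbf{cycle} at $v$ is a path of positive length from $v$ to $v$ that does not visit $v$ in between. We say that $v$ \textbf{supports} such a cycle.

A set $G \subseteq E^0$ is \textbf{hereditary} if $u \geq v \in G$ implies $u \in G$. It is \textbf{saturated} if it contains each non-source vertex whose incoming edges all start in $G$. We put $p_G = \sum_{v \in G} p_v$, and we write $C^*(G)$ and $C^*(E \setminus G)$ for the C*-algebras of the subgraphs induced on $G$ and on its complement.

\begin{enumerate}
\item[(G1)] If $G$ is hereditary, then $p_G C^*(E) p_G \cong C^*(G)$ canonically. If $G$ is also saturated, then the ideal generated by $p_G$ is the closed span of the $s_\alpha s_\beta^*$ with $s(\alpha) = s(\beta) \in G$, and the quotient by this ideal is canonically $C^*(E \setminus G)$. See \cite[Section 4]{BPRS00}.
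\item[(G2)] If $E$ is strongly connected and some vertex supports more than one cycle, then $C^*(E)$ is simple and purely infinite, and hence so are its non-zero corners. See \cite[Section 5]{BPRS00}.
\end{enumerate}

\section{Isometries and absorption} \label{sec:isometries}

The two lemmas in this section hold in any C*-algebra. The first says that $[b]$ absorbs the defect of an isometry whose difference from $1$ roughly factors through $b$.

\begin{lemma} \label{lem:transfer}
Let $B$ be a C*-algebra, let $b \in B_+$, and let $W \in \tilde{B}$ be an isometry with $1 - W \in B$. If $\lVert 1 - W - x b y \rVert < 1$ for some $x, y \in B$, then $[b]$ absorbs $[1 - WW^*]$.
\end{lemma}

\begin{proof}
Put $q = 1 - WW^*$, $x_1 = x b^{1/2}$ and $y_1 = b^{1/2} y$. The element
\begin{equation*}
g = 1 + (1 - W - x_1 y_1) W^*
\end{equation*}
is invertible and satisfies $gW = 1 - x_1 y_1$. Set $t = 1 - y_1 x_1$ and $z = g^{-1} x_1$. Then
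\begin{equation*}
zt = g^{-1}(1 - x_1 y_1) x_1 = W x_1 \qquad \text{and} \qquad z y_1 = g^{-1} - W.
\end{equation*}
Since $W^* W = 1$ and $qW = 0$, it follows that
\begin{equation*}
(1 + y_1 W^* z) \, t = 1, \qquad q z y_1 g = q, \qquad q z t = 0.
\end{equation*}
Let $b_1 = t b t^*$ and $b_2 = z^* q z$. These three identities give, in turn, $b \precsim b_1$, $q \precsim b_2$ and $b_2 b_1 = 0$. Both $t b^{1/2}$ and $z^*$ lie in $b^{1/2} \tilde{B}$, so $b_1 + b_2$ is at most a scalar multiple of $b$. Therefore
\begin{equation*}
[b] + [q] \leq [b_1] + [b_2] = [b_1 + b_2] \leq [b]. \qedhere
\end{equation*}
\end{proof}

The second lemma supplies the isometries. For $0 < \lambda < 1$, consider the M\"obius transformation $m_\lambda(z) = (\lambda - z)(1 - \lambda z)^{-1}$. As $\lambda \to 1$,
\begin{equation} \label{eq:mobius}
1 - m_\lambda(z) = \frac{(1 - \lambda)(1 + z)}{1 - \lambda z} \longrightarrow 0
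\end{equation}
uniformly on compact subsets of $\T \setminus \{1\}$.

\begin{lemma} \label{lem:mobius}
Let $S$ be an isometry in a unital C*-algebra and let $0 < \lambda < 1$. Then $W = m_\lambda(S)$ is an isometry commuting with $S$, and $[1 - WW^*] = [1 - SS^*]$.
\end{lemma}

\begin{proof}
Put $N = \lambda - S$ and $R = 1 - \lambda S$, so that $W = N R^{-1} = R^{-1} N$ commutes with $S$. Expanding gives
\begin{equation*}
N^* N = R^* R \qquad \text{and} \qquad RR^* - NN^* = (1 - \lambda^2)(1 - SS^*).
\end{equation*}
Hence $W^* W = 1$ and $1 - WW^* = (1 - \lambda^2) R^{-1} (1 - SS^*) (R^{-1})^*$.
\end{proof}

\section{The rank map associated to a finite graph} \label{sec:rank}

In this section, we construct the representations in Theorem \ref{thm:main}. From now on $A = C^*(E) \otimes K$, and we identify $C^*(E)$ with the corner $C^*(E) \otimes e_{11}$ of $A$.

Fix $v \in V$. The set $G = \{ w \in E^0 \mid v \not\geq w \}$ is hereditary. It is also saturated: as $v$ is a source or supports a cycle, every non-source vertex outside $G$ receives an edge from outside $G$. Let $J_v$ be the ideal of $A$ generated by $p_G$. Put
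\begin{equation*}
P_v = p_v A p_v, \qquad D_v = P_v / p_v J_v p_v,
\end{equation*}
and let $\sigma_v \colon P_v \to D_v$ be the quotient map. By (G1),
\begin{equation} \label{eq:kernel}
\ker \sigma_v = \overline{\Span} \{ s_\alpha s_\beta^* \mid r(\alpha) = r(\beta) = v, \; s(\alpha) = s(\beta) > v \}.
\end{equation}
The strongly connected component $C$ of $v$ is hereditary in $E \setminus G$, so (G1) also gives $D_v \cong p_v C^*(C) p_v$. There are three cases.
\begin{itemize}
\item If $c(v) = 0$, then $D_v = \mathbb{C}$.
\item If $c(v) = 1$, then $C$ consists of the unique cycle $\mu$ at $v$, and $D_v = C(\T)$ with $\sigma_v(s_\mu)$ as the coordinate function.
\item If $c(v) = \infty$, then $D_v$ is simple and purely infinite by (G2).
\end{itemize}
In every case, (C3) identifies $\Cu(D_v)$ with $M_v$.

\begin{definition} \label{def:rank}
For $\xi \in X_v$, let $\omega_\xi$ be evaluation at $\xi$ if $c(v) \neq \infty$, and any pure state of $D_v$ if $c(v) = \infty$. Let $\pi_{v, \xi}$ be the GNS representation of the state
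\begin{equation*}
\phi_\xi(a) = \omega_\xi(\sigma_v(p_v a p_v))
\end{equation*}
on $A$. For $a \in A_+$, let $\rho_v([a]) \colon X_v \to \Nbar$ be the function $\xi \mapsto \rank \pi_{v, \xi}(a)$. The \textbf{rank map} is $\rho = (\rho_v)_{v \in V}$.
\end{definition}

The rank map is additive and order-preserving. We need three further properties.

\begin{lemma} \label{lem:rank}
Let $v \in V$.
\begin{enumerate}
\item[(R1)] Each $\pi_{v, \xi}$ vanishes on $J_v$. In particular, $\pi_{v, \xi}(p_w) = 0$ unless $v \geq w$.
\item[(R2)] The map $\Cu(P_v) \to \Cu(A)$ followed by $\rho_v$ is $\Cu(\sigma_v) \colon \Cu(P_v) \to M_v$. In particular, $\rho_v([p_v])$ is identically $1$ if $c(v) \neq \infty$, and is $\infty$ otherwise.
\item[(R3)] For each $a \in A_+$, the function $\rho_v([a])$ is lower semicontinuous.
\end{enumerate}
\end{lemma}

\begin{proof}
The state $\phi_\xi$ vanishes on the ideal $J_v$, which gives (R1).

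The projection $\pi_{v, \xi}(p_v)$ fixes the cyclic vector. So the restriction of $\pi_{v, \xi}$ to $P_v$ is the GNS representation of $\omega_\xi \circ \sigma_v$, up to a zero summand. If $c(v) \neq \infty$, this is the character $\omega_\xi \circ \sigma_v$ itself. If $c(v) = \infty$, it comes from a non-zero representation of $D_v$, whose rank is a non-zero additive map $\{0, \infty\} \to \Nbar$ and so is the inclusion. This proves (R2).

Finally, $\rank \pi_{v, \xi}(a)$ is the supremum of the ranks of the Gram matrices $(\phi_\xi(x_i^* a x_j))_{i, j}$ over all finite families $(x_i)$ in $A$. These matrices depend continuously on $\xi$, which gives (R3).
\end{proof}

\section{Absorption from the Cuntz--Krieger relations} \label{sec:absorption}

We now apply Section \ref{sec:isometries} to the isometry of a cycle. The resulting proposition is the heart of the paper.

\begin{proposition} \label{prop:absorption}
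Let $v \in V$ and $b \in A_+$, and suppose that $\rho_v([b]) \neq 0$. Then $[b]$ absorbs $[p_u]$ for every vertex $u > v$. If $c(v) = \infty$, then $[b]$ also absorbs $[p_v]$.
\end{proposition}

\begin{proof}
If $v$ is a source, there is nothing to prove. Otherwise, fix a cycle $\mu$ at $v$. Then $S = s_\mu$ is an isometry in the algebra $P_v$, whose unit is $p_v$. Put $q = p_v - SS^*$.

\medskip
\noindent\textbf{Step 1: It suffices to absorb $[q]$.}
Let $\alpha$ be either a shortest path to $v$ from a vertex $u > v$, or a cycle at $v$ other than $\mu$. In the first case, $\mu = \alpha\gamma$ would give $v \geq u$, and $\alpha = \mu\gamma$ would contradict the minimality of $\alpha$. In the second case, either equation would force $\alpha = \mu$. So $S^* s_\alpha = 0$ by \eqref{eq:orth}, and $[p_{s(\alpha)}] = [s_\alpha s_\alpha^*] \leq [q]$. Thus every class to be absorbed lies below $[q]$.

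\medskip
\noindent\textbf{Step 2: Choosing an isometry.}
Some $\pi_{v, \xi}(b)$ is non-zero, so there is $a \in A p_v$ such that $d = \sigma_v(a^* b a)$ is non-zero. We claim that there are $x, y \in P_v$ and an isometry $W \in P_v$ commuting with $S$ such that $[p_v - WW^*] = [q]$ and
\begin{equation} \label{eq:symbol}
\lVert \sigma_v(p_v - W) - \sigma_v(x) \, d \, \sigma_v(y) \rVert < 1.
\end{equation}
If $c(v) = \infty$, then every element of $D_v$ has the form $\sigma_v(x) \, d \, \sigma_v(y)$ by (C3), and we take $W = S$.

If $c(v) = 1$, choose $\zeta \in \T$ outside the zero set $Z$ of $d$, and take $W = m_\lambda(\bar{\zeta} S)$, computed in $P_v$. By Lemma \ref{lem:mobius}, only \eqref{eq:symbol} needs to be arranged. By \eqref{eq:mobius}, we can choose $\lambda$ so that the function $\sigma_v(p_v - W)$ has modulus at most $\frac{1}{2}$ on $Z$. Its distance from the ideal $C_0(\T \setminus Z) = \overline{C(\T) d}$ is then at most $\frac{1}{2}$. So \eqref{eq:symbol} holds for $y = p_v$ and a suitable $x$.

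\medskip
\noindent\textbf{Step 3: Lifting the estimate.}
Let $\alpha$ be a path with $s(\alpha) > v$, and let $k$ exceed its length. Then $(S^*)^k s_\alpha = 0$, since otherwise \eqref{eq:orth} would give $\mu^k = \alpha\gamma$ with $\gamma$ a path from $v$ to $s(\alpha)$. By \eqref{eq:kernel}, it follows that $(S^*)^k n \to 0$ for all $n \in \ker \sigma_v$. Hence, for every $e \in P_v$,
\begin{equation*}
\limsup_{k \to \infty} \lVert (S^*)^k e S^k \rVert \leq \inf_{n \in \ker \sigma_v} \lVert e + n \rVert = \lVert \sigma_v(e) \rVert.
\end{equation*}
Apply this to $e = p_v - W - x a^* b a y$. As $W$ commutes with $S$, we have $(S^*)^k (p_v - W) S^k = p_v - W$. So for large $k$, \eqref{eq:symbol} gives
\begin{equation*}
\big\lVert p_v - W - \big( (S^*)^k x a^* \big) \, b \, \big( a y S^k \big) \big\rVert < 1.
\end{equation*}
By Lemma \ref{lem:transfer}, applied to the isometry $W + 1 - p_v \in \tilde{A}$, the class $[b]$ absorbs $[p_v - WW^*] = [q]$.
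\end{proof}

\section{The isomorphism from $\Cu(C^*(E))$ to $\Cu_E$} \label{sec:proof}

In this section we prove Theorem \ref{thm:main}. Proposition \ref{prop:absorption} will reduce each comparison in $A$ to a comparison in a single subquotient, which is a direct sum of building blocks. We describe these subquotients first.

\subsection{Subquotients at terminal vertices}

For $H \subseteq V$, let $I_H$ be the ideal of $A$ generated by $p_H$. Every vertex $w \in E^0$ satisfies
\begin{equation} \label{eq:generate}
p_w \in I_{\{ u \in V \, \mid \, u \geq w \}}.
\end{equation}
Indeed, iterating \eqref{eq:CK} writes $p_w$ as a sum of projections $s_\alpha s_\alpha^*$, where $\alpha$ ends at $w$ and either starts at a source or is long enough to repeat a vertex. In both cases $s(\alpha) \geq u \geq w$ for some $u \in V$, and so $s_\alpha s_\alpha^* \precsim p_u$. In particular, $I_V = A$.

Call $H \subseteq V$ \textbf{hereditary in $V$} if it contains every $u \in V$ with $u \geq v$ for some $v \in H$. As in \cite{Cha26}, the minimal elements of $H$ are called \textbf{terminal}, and $H_t$ denotes the set of them. We put $H' = H \setminus H_t$.

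\begin{lemma} \label{lem:terminal}
Let $H$ be hereditary in $V$ and let $a, b \in (I_H)_+$.
\begin{enumerate}
\item If $\rho_v([a]) \leq \rho_v([b])$ for all $v \in H_t$, then $a + I_{H'} \precsim b + I_{H'}$.
\item If $v \in H_t$ and $\rho_v([a]) = 0$, then $a \in I_{H \setminus \{v\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v \in H_t$. By \eqref{eq:generate}, we have $p_w \in I_{H'}$ for every vertex $w > v$. So $\ker \sigma_v \subseteq I_{H'}$ by \eqref{eq:kernel}. If $v' \in H_t$ is different from $v$, then $v \not\geq v'$, so any vertex $w$ with paths to both $v$ and $v'$ satisfies $w > v$. Hence $p_v A p_{v'} \subseteq I_{H'}$ as well. The projections at distinct terminal vertices therefore generate orthogonal ideals of $I_H / I_{H'}$, and
\begin{equation*}
I_H / I_{H'} \cong {\bigoplus}_{v \in H_t} Q_v, \qquad \text{where } Q_v = I_H / I_{H \setminus \{v\}}.
\end{equation*}
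Since $v$ is terminal, we have $\ker \sigma_v \subseteq I_{H \setminus \{v\}} \subseteq J_v$. Thus the full corner $p_v Q_v p_v$ is $D_v$, and by (R1) the restrictions of the $\pi_{v, \xi}$ to $I_H$ factor through $Q_v$. By (C1) and (R2), their ranks define an isomorphism $\Cu(Q_v) \to M_v$. Both statements follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We already know that $\rho$ is additive and order-preserving, so three things remain to be checked.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{The range lies in $\Cu_E$.} Let $b \in A_+$ and $u, v \in V$, and suppose that $\rho_v([b]) \neq 0$. If $u > v$, or if $u = v$ and $c(v) = \infty$, then Proposition \ref{prop:absorption} gives
\begin{equation*}
\rho_u([b]) + \rho_u([p_u]) = \rho_u([b]).
\end{equation*}
By (R2), this forces $\rho_u([b])$ to be identically $\infty$. Together with (R3), this shows that $\rho([b]) \in \Cu_E$.

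\medskip
\noindent\textbf{The map $\rho$ is an order-embedding.} Let $a, b \in A_+$ satisfy $\rho([a]) \leq \rho([b])$. Since $I_V = A$, there is a minimal set $H$, hereditary in $V$, such that $a, b \in I_H$. For every $v \in H_t$ we have $\rho_v([b]) \neq 0$. Otherwise $\rho_v([a]) = 0$ too, and Lemma \ref{lem:terminal} (2) would allow us to remove $v$ from $H$.

Each $u \in H'$ satisfies $u > v$ for some $v \in H_t$, so $[b]$ absorbs $[p_{H'}]$ by Proposition \ref{prop:absorption}. By Lemma \ref{lem:terminal} (1) and (C2),
\begin{equation*}
[a] \leq [b] + \infty \cdot [p_{H'}] = [b].
\end{equation*}

\medskip
\noindent\textbf{The map $\rho$ is surjective.} Let $f \in \Cu_E$. Positive elements lift along quotient maps, so by (R2) there is for each $v \in V$ a class $x_v \in \Cu(A)$, coming from $\Cu(P_v)$, with $\rho_v(x_v) = f_v$. Take $x_v = 0$ if $f_v = 0$, and put $x = \sum_{v \in V} x_v$. By (R1), for each $u \in V$,
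\begin{equation*}
\rho_u(x) = f_u + {\sum}_{v \in V, \; u > v} \, \rho_u(x_v).
\end{equation*}
If the last sum is non-zero, then $f_v \neq 0$ for some $v$ with $u > v$, and so $f_u$ is identically $\infty$. In either case $\rho_u(x) = f_u$. Hence $\rho(x) = f$.

\medskip
Thus $\rho$ is an isomorphism of ordered monoids. Suprema and the way-below relation are determined by the order, so $\Cu_E$ is a Cu-semigroup and $\rho$ is a Cu-isomorphism.
\end{proof}

\subsection{The inverse is $\Delta_E$} \label{subsec:inverse}

This subsection only serves to match Theorem \ref{thm:main} with the formulation in \cite{Cha26}. Suppose that $E$ satisfies the standing assumptions. Then $V$ meets every strongly connected component, and $\Cu_E$ is exactly the semigroup of \cite[Section 4.2]{Cha26}.

We recall the definition of $\Delta_E$ from \cite[Section 6.1]{Cha26}. Suppose that $c(v) = 1$, let $\mu$ be the loop at $v$, and put $L(v) = \{ w \in E^0 \mid w \geq v \}$. For $\xi \in \T$, let $\mathcal{R}_{v, \xi}$ be the ideal of $C^*(E)$ generated by $s_\mu - \xi p_v$ and the $p_w$ with $v \not\geq w$. For a non-empty open set $U \subseteq \T$, let $h_{v, U}$ be a strictly positive element of
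\begin{equation*}
B_{v, U} = p_{L(v)} C^*(E) p_{L(v)} \cap {\bigcap}_{\xi \in \T \setminus U} \mathcal{R}_{v, \xi},
\end{equation*}
and put $h_{v, \emptyset} = 0$. For $f \in \Cu_E$ with support $H = \{ v \in V \mid f_v \neq 0 \}$,
\begin{equation} \label{eq:delta}
\Delta_E(f) = {\sum}_{v \in H_t} \Big( y_v + {\sum}_{w \in E^0, \; w > v} \infty \cdot [p_w] \Big),
\end{equation}
where $y_v = f_v \cdot [p_v]$ if $c(v) \neq 1$, and $y_v = \sum_{i = 1}^\infty [h_{v, \{f_v \geq i\}}]$ if $c(v) = 1$.

\begin{proposition}
If $E$ satisfies the standing assumptions, then $\Delta_E = \rho^{-1}$. In particular, $\Delta_E$ is a Cu-isomorphism.
\end{proposition}

\begin{proof}
We first show that $\rho_v([h_{v, U}])$ is the characteristic function of $U$. If $\xi \notin U$, then $\pi_{v, \xi}$ kills the generators of $\mathcal{R}_{v, \xi}$ by (R1) and (R2), so it kills $h_{v, U}$. Now let $\xi \in U$. For each $\eta \in \T$, the ideal $\mathcal{R}_{v, \eta}$ contains $\ker \sigma_v$ and $s_\mu - \eta p_v$, and hence contains $\sigma_v^{-1}(C_0(\T \setminus \{\eta\}))$. So $B_{v, U}$ contains $\sigma_v^{-1}(C_0(U))$, and therefore $\pi_{v, \xi}(h_{v, U}) \neq 0$. This operator has rank at most that of $\pi_{v, \xi}(p_{L(v)}) = \pi_{v, \xi}(p_v)$, which is one.

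The isomorphism $\rho$ preserves suprema of increasing sequences, and these are pointwise in $\Cu_E$. It follows that $\rho_v(y_v) = f_v$ for all three types of $v \in H_t$. By (R1) and (R2), $\rho$ sends the summand of \eqref{eq:delta} indexed by $v$ to the element which is $f_v$ at $v$, is $\infty$ at each $u > v$ and is zero elsewhere. These elements add up to $f$, so $\rho(\Delta_E(f)) = f$.
\end{proof}

\section{Consequences} \label{sec:consequences}

Both corollaries can be read off from Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:rank}]
Cuntz subequivalence implies the rank inequality in every representation. Conversely, each state $\phi_\xi$ in Definition \ref{def:rank} is the unique state extending a pure state of the corner $P_v$, so it is pure. Thus every $\pi_{v, \xi}$ is irreducible, the rank inequalities give $\rho([a]) \leq \rho([b])$, and $a \precsim b$ by Theorem \ref{thm:main}.
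\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stack}]
Choose $V$ to contain $v$, which is then its least element. By Theorem \ref{thm:main} for the two subgraphs, $\Cu(C^*(G))$ is isomorphic to $\{ f \in \Cu_E \mid f_v = 0 \}$ and $\Cu(C^*(E \setminus G))$ is isomorphic to $M_v$. An element $f \in \Cu_E$ with $f_v \neq 0$ is $\infty$ at every other vertex of $V$. So these elements form a copy of $M_v \setminus \{0\}$, and each of them absorbs every element that vanishes at $v$.
\end{proof}

\begin{thebibliography}{BPRS00}

\bibitem[AMP07]{AMP07}
P.~Ara, M.~A. Moreno and E.~Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory \textbf{10} (2007), 157--178.

\bibitem[BC82]{BC82}
B.~Blackadar and J.~Cuntz, \emph{The structure of stable algebraically simple $C^*$-algebras}, Amer. J. Math. \textbf{104} (1982), 813--822.

\bibitem[BC09]{BC09}
N.~P. Brown and A.~Ciuperca, \emph{Isomorphism of Hilbert modules over stably finite $C^*$-algebras}, J. Funct. Anal. \textbf{257} (2009), 332--339.

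\bibitem[BH82]{BH82}
J.~Barr\'ia and P.~R. Halmos, \emph{Asymptotic Toeplitz operators}, Trans. Amer. Math. Soc. \textbf{273} (1982), 621--630.

\bibitem[BPRS00]{BPRS00}
T.~Bates, D.~Pask, I.~Raeburn and W.~Szyma\'nski, \emph{The $C^*$-algebras of row-finite graphs}, New York J. Math. \textbf{6} (2000), 307--324.

\bibitem[Bro77]{Bro77}
L.~G. Brown, \emph{Stable isomorphism of hereditary subalgebras of $C^*$-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem[CEI08]{CEI08}
K.~T. Coward, G.~A. Elliott and C.~Ivanescu, \emph{The Cuntz semigroup as an invariant for $C^*$-algebras}, J. Reine Angew. Math. \textbf{623} (2008), 161--193.

\bibitem[Cha26]{Cha26}
Y.~M. Chan, \emph{The Cuntz semigroup of the graph C*-algebra of a finite graph}, preprint, arXiv:2610.01915, 2026.

\bibitem[CRS10]{CRS10}
A.~Ciuperca, L.~Robert and L.~Santiago, \emph{The Cuntz semigroup of ideals and quotients and a generalized Kasparov stabilization theorem}, J. Operator Theory \textbf{64} (2010), 155--169.

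\bibitem[Cun78]{Cun78}
J.~Cuntz, \emph{Dimension functions on simple $C^*$-algebras}, Math. Ann. \textbf{233} (1978), 145--153.

\bibitem[EFS26]{EFS26}
S.~Evington, G.~Faurot and C.~Schafhauser, \emph{The nuclear dimension of extensions and graph $C^*$-algebras}, preprint, arXiv:2611.03082, 2026.

\bibitem[EK01]{EK01}
G.~A. Elliott and D.~Kucerovsky, \emph{An abstract Voiculescu--Brown--Douglas--Fillmore absorption theorem}, Pacific J. Math. \textbf{198} (2001), 385--409.

\bibitem[HS04]{HS04}
J.~H. Hong and W.~Szyma\'nski, \emph{The primitive ideal space of the $C^*$-algebras of infinite graphs}, J. Math. Soc. Japan \textbf{56} (2004), 45--64.

\bibitem[KN06]{KN06}
D.~Kucerovsky and P.~W. Ng, \emph{The corona factorization property and approximate unitary equivalence}, Houston J. Math. \textbf{32} (2006), 531--550.

\bibitem[KR00]{KR00}
E.~Kirchberg and M.~R{\o}rdam, \emph{Non-simple purely infinite $C^*$-algebras}, Amer. J. Math. \textbf{122} (2000), 637--666.

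\bibitem[Rae05]{Rae05}
I.~Raeburn, \emph{Graph algebras}, CBMS Regional Conference Series in Mathematics, vol.~103, Amer. Math. Soc., Providence, RI, 2005.

\bibitem[Rob13]{Rob13}
L.~Robert, \emph{The Cuntz semigroup of some spaces of dimension at most two}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{35} (2013), 22--32.

\bibitem[R{\o}r02]{Ror02}
M.~R{\o}rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, in Encyclopaedia Math. Sci., vol.~126, Springer, Berlin, 2002, pp.~1--145.

\bibitem[SNF70]{SNF70}
B.~Sz.-Nagy and C.~Foia\c{s}, \emph{Harmonic analysis of operators on Hilbert space}, North-Holland, Amsterdam, 1970.

\end{thebibliography}

\end{document}
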